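\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\injto}{\hookrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}

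\title[Universal constraint structures inside a \Fraisse-limit]
{Universal constraint structures inside a \Fraisse-limit:
a short proof of a theorem of Pech and Pech}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Pech and Pech on universal
and $\aleph_0$-categorical universal structures in classes defined by a
template $\bT$. The universal structure is the domain of a partial
homomorphism from the given \Fraisse-limit $\bF$ to $\bT$, and a single
extension property yields all assertions about it. For the application to
hom-equivalence classes, the direct product $\bF\times\bT$ already suffices.

Two assertions of the original paper are false in the generality in which they
are printed. We determine exactly when they hold.
\end{abstract}
\maketitle

\section*{Introduction}

A member of a class of countable structures is universal if every member
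embeds into it. Cherlin, Shelah, and Shi \cite{CSS99} found
$\aleph_0$-categorical universal graphs for the classes that forbid
homomorphisms from finitely many finite connected graphs. Hubi\v{c}ka and
Ne\v{s}et\v{r}il \cite{HN09} constructed such objects for relational
structures as reducts of \Fraisse-limits. Pech and Pech
\cite[Thm.~3.6]{PP12} treated classes in which a homomorphism \emph{to} a
template $\bT$ is required, and used their theorem to find greatest elements
in hom-equivalence classes. That theorem is our subject.

The original proof studies colimits and small objects in comma categories, in
order to apply the categorical \Fraisse{} theorem of Droste and G\"obel
\cite{DG92}. One limit gives the universal structure. For
$\aleph_0$-categoricity a further limit is formed for each countable subgroup
of $\Aut(\bT)$ and is identified with the first. The later treatment
\cite{PP13} also rests on comma categories, and the closely related work of
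Kubi\'s on universal homomorphisms and retracts \cite{Kub14,Kub15} uses
categories of sequences. Another route, mentioned in \cite{PP12} and followed
there for special classes, encodes the colors by unary predicates and applies
\Fraisse's theorem to the encoded class.

We need neither an encoding nor a limit theorem for colored structures. There
are three reasons.
\begin{enumerate}
\item The construction can be carried out inside the \Fraisse-limit $\bF$ that
the hypotheses provide. Its tasks are then just the finite partial
homomorphisms from $\bF$ to $\bT$. They can be listed in advance, and the
limit is a union of functions.
\item The resulting extension property survives when the colors are permuted
by an automorphism of $\bT$. This one-line observation replaces all the
further limits.
\item For hom-equivalence classes nothing has to be constructed: take
$\bF\times\bT$.
\end{enumerate}

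The ingredients are classical. Our recursion is a form of \Fraisse's
\cite{Fra53}, and it is followed by the usual back-and-forth argument. Strict
amalgamation comes from Dolinka \cite{Dol12}. Gluing homomorphisms along
pushouts occurs in \cite{Kub15,PP12}. Colored structures, the comparison of
tuples by isomorphism type and orbit of colors, and the argument for the
retraction are taken from \cite{PP12}. The embedding into a product is
elementary and may well be folklore.

Section~\ref{s1} fixes the terminology. In Section~\ref{s2} we state the
theorem and settle the case of hom-equivalence classes. Section~\ref{s3}
contains the construction. In Section~\ref{s4} we deduce the theorem and
justify two corrections to the statements of \cite{PP12}. No result of that
paper is used.

\section{Preliminaries}\label{s1}

Structures $\bA,\bB,\dots$ are relational, over a common signature of any
size, and have carriers $A,B,\dots$. The empty structure is admitted, and
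finite sets count as countable. We write $\bA\le\bB$ for an induced
substructure, and $\bA\to\bB$ if there is a homomorphism from $\bA$ to $\bB$.
Note that if a composite $g\circ f$ of homomorphisms is an embedding, then so
is $f$.

\subsection*{\Fraisse-classes.}
For a class $\cC$ of finite structures, $\overline\cC$ consists of the
countable structures whose finite substructures all lie in $\cC$. A
\emph{\Fraisse-class} is a non-empty class $\cC$ of finite structures that is
closed under isomorphism and substructures, has countably many isomorphism
types, and has the amalgamation property. Its \emph{\Fraisse-limit}
$\bF\in\overline\cC$ is homogeneous and satisfies (cf.\
\cite[Sec.~6.1]{Hod97}):
\begin{equation}\label{ext}\tag{F}
\text{if $\bA\le\bB\in\cC$, then each embedding $\bA\injto\bF$ extends to an
embedding $\bB\injto\bF$.}
\end{equation}
In particular, $\bF$ is universal in $\overline\cC$.

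A \Fraisse-class $\cU$ is \emph{strict} if any two embeddings $\bS\injto\bA$,
$\bS\injto\bB$ in $\cU$ have a pushout in $\overline\cU$ with respect to
homomorphisms. This is a structure $\bD\in\overline\cU$, with homomorphisms
$i:\bA\to\bD$ and $j:\bB\to\bD$ agreeing on $\bS$, that has the following
property. Whenever $\bT\in\overline\cU$ and homomorphisms $a:\bA\to\bT$,
$b:\bB\to\bT$ agree on $\bS$, there is a unique homomorphism $d:\bD\to\bT$
with $d\circ i=a$ and $d\circ j=b$. Applying this to an amalgam of $\bA$ and
$\bB$ shows that $i$ and $j$ are embeddings. A \Fraisse-class
$\cC\subseteq\cU$ is \emph{free in $\cU$} if $\bD\in\cC$ whenever
$\bA,\bB\in\cC$. Coproducts are included as the case $S=\emptyset$.

\subsection*{Oligomorphic templates.}
Let $o_n(\bA)$ be the number of orbits of $\Aut(\bA)$ on $A^n$. A countable
structure is \emph{oligomorphic} if all these numbers are finite. By the
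Ryll-Nardzewski Theorem this means that it is finite or
$\aleph_0$-categorical. The class of all finite $\bA$ with $\bA\to\bT$ is
denoted by $\CSP(\bT)$. The following compactness argument is well known.

\begin{lemma}\label{koenig}
If $\bT$ is oligomorphic and $\bA\in\overline{\CSP(\bT)}$, then $\bA\to\bT$.
\end{lemma}
\begin{proof}
Write $\bA$ as a union of finite structures $\bA_0\le\bA_1\le\cdots$. Call two
homomorphisms $\bA_n\to\bT$ equivalent if they differ by an automorphism of
$\bT$. For each $n$ the set of classes is finite and non-empty, and
restriction respects equivalence. K\H{o}nig's lemma gives homomorphisms
$h_n:\bA_n\to\bT$ such that $h_{n+1}|_{A_n}$ is equivalent to $h_n$. After
composing $h_1,h_2,\dots$ in turn with suitable automorphisms, each $h_{n+1}$
extends $h_n$. Take the union.
\end{proof}

\section{Universal structures and hom-equivalence classes}\label{s2}

\subsection{Universal elements}
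Our goal is the following result.

\begin{theorem}[{cf.\ \cite[Thm.~3.6]{PP12}}]\label{main}
Let $\cC$ be a \Fraisse-class that is free in a strict \Fraisse-class $\cU$,
let $\bF$ be the \Fraisse-limit of $\cC$, and let $\bT\in\overline\cU$. Put
\[
\cK:=\overline\cC\cap\overline{\CSP(\bT)},\qquad
\cK_0:=\{\bA\in\overline\cC\mid\bA\to\bT\}\subseteq\cK .
\]
\begin{enumerate}
\item $\cK_0$ has a universal element $\bU$, which can be chosen to satisfy
\textup{(2)} and \textup{(3)}.
\item If $\bF$ and $\bT$ are oligomorphic, then $\bU$ is oligomorphic and
universal in $\cK$. Moreover, $o_n(\bU)\le o_n(\bF)\,o_n(\bT)$ for all $n$.
\item If $\bT\in\overline\cC$, then $\bT$ is a retract of $\bU$.
\item In general, $\cK$ has a universal element if and only if there is a
$\bV\in\cK$ such that $\bA\to\bV$ for all $\bA\in\cK$.
\end{enumerate}
\end{theorem}

In \cite{PP12}, part (1) is printed with $\cK$ in place of $\cK_0$. The
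argument given there proves the statement about $\cK_0$, and the printed one
is false (see Section~\ref{s42}). Part (4) recovers it in every case in which
it is true. We prove the theorem in Section~\ref{s41}. First we show that its
principal application can be had without it.

\subsection{Greatest elements of hom-equivalence classes}
Let $R$ be a countable signature and $\bT$ a countable $R$-structure. The
class $\HE(\bT)$ of all countable $\bA$ with $\bA\to\bT\to\bA$ is
quasi-ordered by embeddability. As in \cite{PP12}, a structure is
\emph{sparse} if each of its finite substructures has only finitely many
non-empty relations. The finite sparse $R$-structures have countably many
isomorphism types and are closed under free amalgams, so they have a
\Fraisse-limit $\bF_R$. If $R$ is finite, then every $R$-structure is sparse
and $\bF_R$ is oligomorphic.

\begin{proposition}\label{product}
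If $\bT$ is sparse, then the direct product $\bF_R\times\bT$ is a greatest
element of $\HE(\bT)$. It is oligomorphic if $R$ is finite and $\bT$ is
oligomorphic.
\end{proposition}
\begin{proof}
Let $\bA$ be countable and $a:\bA\to\bT$ a homomorphism. Then $\bA$ is sparse,
so there is an embedding $e:\bA\injto\bF_R$. The homomorphism
$x\mapsto(e(x),a(x))$ into $\bF_R\times\bT$ is an embedding, because its first
component is one. The case $\bA=\bT$ and the second projection show that
$\bF_R\times\bT\in\HE(\bT)$. Finally, $\Aut(\bF_R)\times\Aut(\bT)$ acts on the
product by automorphisms, with $o_n(\bF_R)\,o_n(\bT)$ orbits on $n$-tuples.
\end{proof}

To single out one greatest element, we quote the same two results as
\cite{PP12}. Neither is needed for Theorem~\ref{main}. A structure is
\emph{weakly oligomorphic} if its positive existential types define only
finitely many relations of each arity. First, every countable weakly
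oligomorphic structure is homomorphism-equivalent to a countable oligomorphic
one \cite{PP16}. Second, an $\aleph_0$-categorical theory in a countable
language, without finite models, has an $\aleph_0$-categorical model companion
\cite{Sar73}.

\begin{corollary}[{cf.\ \cite[Cor.~3.7]{PP12}}]
Let $R$ be finite, and let $\bT$ be non-empty, countable, and weakly
oligomorphic. Up to isomorphism, exactly one greatest element of $\HE(\bT)$ is
$\aleph_0$-categorical and model-complete.
\end{corollary}
\begin{proof}
We may assume that $\bT$ is oligomorphic. Then $\bW:=\bF_R\times\bT$ is an
infinite $\aleph_0$-categorical greatest element. It embeds into a countable
model $\bV$ of the model companion of its theory. In turn, $\bV$ embeds into a
countable model of the theory of $\bW$, that is, into $\bW$. So $\bV$ is as
required. Any other such structure embeds into $\bW$ and contains a copy of
it, so its theory is also a model companion of the theory of $\bW$. Model
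companions are unique, hence this structure is isomorphic to $\bV$.
\end{proof}

\section{Rich constraint structures}\label{s3}

Let $\cC$, $\cU$, $\bF$, and $\bT$ be as in Theorem~\ref{main}. A
\emph{$\bT$-colored structure} $(\bA,a)$ consists of some $\bA\in\overline\cC$
and a homomorphism $a:\bA\to\bT$. A \emph{local isomorphism} from $(\bA,a)$ to
$(\bB,b)$ is an embedding $f$ of a finite substructure of $\bA$ into $\bB$
such that $b\circ f=a$ on the domain of $f$.

\begin{definition}
A $\bT$-colored structure $(\bU,u)$ is \emph{rich} if, for every $\bT$-colored
structure $(\bA,a)$ and every $x\in A$, each local isomorphism from $(\bA,a)$
to $(\bU,u)$ extends to one that is defined at $x$.
\end{definition}

\begin{lemma}\label{exists}
There is a rich $\bT$-colored structure $(\bU,u)$ with $\bU\le\bF$.
\end{lemma}
\begin{proof}
There are only countably many homomorphisms from finite substructures of $\bF$
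to $\bT$. List them as $a_n:\bA_n\to\bT$ ($n\in\mathbb N$), each one
infinitely often. We define an increasing sequence $u_n:\bU_n\to\bT$ of such
homomorphisms, starting with the empty one. Given $u_n$, put
\[
S_n:=\{y\in U_n\cap A_n\mid u_n(y)=a_n(y)\},
\]
and let $\bU_{n+1}\in\cC$ be the pushout of $\bU_n$ and $\bA_n$ over $\bS_n$.
By \eqref{ext} we may arrange that $\bU_n\le\bU_{n+1}\le\bF$, with the
inclusion as the first pushout map. The second one,
$e_n:\bA_n\injto\bU_{n+1}$, then fixes $S_n$ pointwise. Since $u_n$ and $a_n$
agree on $S_n$, the pushout provides a homomorphism $u_{n+1}:\bU_{n+1}\to\bT$
that extends $u_n$ and satisfies $u_{n+1}\circ e_n=a_n$. Put
$\bU:=\bigcup_n\bU_n$ and $u:=\bigcup_n u_n$.

Let $f$ be a local isomorphism from $(\bA,a)$ to $(\bU,u)$ with domain $S$,
and let $x\in A$. We may assume that $A=S\cup\{x\}$. By \eqref{ext}, $f$
extends to an embedding of $\bA$ into $\bF$. Identifying $\bA$ with its image,
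we have that $\bA\le\bF$, that $f$ is the identity on $S\subseteq U$, and that
$u=a$ on $S$. Choose $n$ with $(\bA_n,a_n)=(\bA,a)$ and $S\subseteq U_n$. Then
$S\subseteq S_n$, so $e_n$ is the required extension of $f$.
\end{proof}

\begin{lemma}\label{use}
Let $(\bU,u)$ be rich.
\begin{enumerate}
\item For every $\bT$-colored structure $(\bA,a)$ there is an embedding
$e:\bA\injto\bU$ with $u\circ e=a$.
\item If $(\bV,v)$ is rich, too, then every local isomorphism from $(\bV,v)$
to $(\bU,u)$ extends to an isomorphism $h:\bV\to\bU$ with $u\circ h=v$.
\item $(\bU,g\circ u)$ is rich for every $g\in\Aut(\bT)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), enumerate $A$ and extend the empty map one point at a time. For (2),
enumerate $V$ and $U$, and alternately extend the map to the next point of $V$
and its inverse to the next point of $U$. For (3), a local isomorphism from
$(\bA,a)$ to $(\bU,g\circ u)$ is the same thing as one from
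$(\bA,g^{-1}\circ a)$ to $(\bU,u)$.
\end{proof}

\section{The remaining proofs}\label{s4}

\subsection{Proof of the main theorem}\label{s41}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(\bU,u)$ from Lemma~\ref{exists}.
\begin{description}
\item[About 1] $\bU$ lies in $\cK_0$, and it is universal there by
Lemma~\ref{use}(1).
\item[About 2] Lemma~\ref{koenig} gives $\cK=\cK_0$. Suppose that
$\bar x,\bar y\in U^n$ lie in one orbit of $\Aut(\bF)$, and that
$g(u(\bar x))=u(\bar y)$ for some $g\in\Aut(\bT)$. Then $x_i\mapsto y_i$ is a
local isomorphism from $(\bU,g\circ u)$ to $(\bU,u)$. By Lemma~\ref{use}(3)
and (2), it extends to an automorphism of $\bU$. Hence
$o_n(\bU)\le o_n(\bF)\,o_n(\bT)$.
\item[About 3] Lemma~\ref{use}(1), applied to $(\bT,1_\bT)$, gives an
embedding $e:\bT\injto\bU$ with $u\circ e=1_\bT$.
\item[About 4] A universal element can serve as $\bV$. Conversely, given
$\bV$, we have $\bV\in\overline\cU$ and
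$\cK=\{\bA\in\overline\cC\mid\bA\to\bV\}$. Apply part (1) with the template
$\bV$.\qedhere
\end{description}
\end{proof}

\begin{remark}
The results on universal homogeneous colored structures
\cite[Thms.~4.1, 4.3]{PP12} follow as well. Let $(\bA,a)$ be finite, and for
$k=1,2$ let $f_k:\bA\injto\bU$ satisfy $u\circ f_k=g_k\circ a$ with
$g_k\in\Aut(\bT)$. Put $g:=g_2\circ g_1^{-1}$. Then $f_2\circ f_1^{-1}$ is a
local isomorphism from $(\bU,g\circ u)$ to $(\bU,u)$, so it extends to some
$h\in\Aut(\bU)$ with $u\circ h=g\circ u$. This is the w-homogeneity of
\cite{PP12}, and the case $g_1=g_2=1_\bT$ is homogeneity. Conversely, a
universal homogeneous colored structure is rich: embed the finite colored
structure in question, and adjust the embedding by an automorphism. So
Lemma~\ref{use}(2), applied to the empty map, gives uniqueness.
\end{remark}

\subsection{Why the statements had to be corrected}\label{s42}

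\begin{proposition}
Under the hypotheses of Theorem~\ref{main}, the class $\cK$ need not have a
universal element, even if the signature is finite.
\end{proposition}
\begin{proof}
Let $\cC=\cU$ consist of all finite structures with two binary relations
$E_0,E_1$. For a finite or infinite binary word $w=w_0w_1\cdots$, let $\bP_w$
be the directed path on $0,1,\dots$ whose arc $(i,i+1)$ belongs to $E_{w_i}$
only. Let $\bT$ be the disjoint union of the $\bP_w$ with $w$ finite. Then
$\bP_w\in\cK$ for every infinite $w$.

Suppose that $\bV\in\cK$ admits homomorphisms $h_w:\bP_w\to\bV$ for all
infinite $w$. As $V$ is countable, $h_v(0)=h_w(0)$ for some $v\ne w$. Let $k$
be least with $v_k\ne w_k$. The finite substructure of $\bV$ on
$\{h_v(i),h_w(i)\mid i\le k+1\}$ has a homomorphism $c$ to $\bT$. At most one
arc leaves any vertex of $\bT$, so by induction $c(h_v(i))=c(h_w(i))$ for all
$i\le k$. Thus both an $E_0$-arc and an $E_1$-arc leave $c(h_v(k))$, a
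contradiction.
\end{proof}

In \cite[Cor.~3.7]{PP12} a greatest element of $\HE(\bT)$ is claimed for every
countable $\bT$ over a countable signature. This fails, for instance, for a
single point lying in infinitely many unary relations. In fact,
Proposition~\ref{product} covers all cases in which the claim holds:

\begin{proposition}
If $\bT$ is not sparse, then $\HE(\bT)$ has no greatest element.
\end{proposition}
\begin{proof}
Let $\bB\le\bT$ be finite with infinitely many non-empty relations. Emptying
arbitrary sets of these relations produces uncountably many pairwise
non-isomorphic finite structures $\bB'$. For each of them, the disjoint union
of $\bT$ and $\bB'$ lies in $\HE(\bT)$. But a countable structure has only
countably many finite substructures.
\end{proof}

\end{document}
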